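\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate,tikz-cd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\bF}{\mathbb{F}}\newcommand{\bI}{\mathbb{I}}\newcommand{\bN}{\mathbb{N}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\bfA}{\mathbf{A}}\newcommand{\bfB}{\mathbf{B}}\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfG}{\mathbf{G}}\newcommand{\bfH}{\mathbf{H}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\hz}{\hat{0}}\newcommand{\ho}{\hat{1}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Lk}{Lk}

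\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{$\cE_k$-cells and the Boardman--Vogt tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We convert any $\cE_{k+m}$-cell structure on an algebra into an explicit $\cE_k$-cell structure, and do the same for algebras over $\cE_k\otimes\cQ$ with $\cQ$ any unital operad. The proof rests on an inductive formula for the spaces of operations of an arbitrary tensor product of unital operads. We also determine which reduced operads can take the place of $\cE_k$.
\end{abstract}

\maketitle

\section{Introduction}

An algebra over the little cubes operad $\cE_{k+m}$ can be built out of $\cE_{k+m}$-cells or, after forgetting structure, out of $\cE_k$-cells. Such decompositions are a basic tool in homological stability \cite{KM,GKRW}, and one would like to pass from the first kind to the second. Klang, Kupers and Miller did this for free algebras. They built the free $\cE_{k+m}$-algebra on a point by attaching free $\cE_k$-algebras on disk bundles over the configuration spaces of $\bR^m$ \cite[Theorem 1.2]{KKM}, and treated other generators in Section 4 of that paper. They asked whether their theorem can be deduced from the additivity theorem $\cE_{k+m}\simeq\cE_k\otimes\cE_m$ \cite[Remark 1.3]{KKM}.

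In this paper we show that it can, and that two of its hypotheses are unnecessary: the algebra need not be free, and $\cE_m$ may be replaced by any unital operad.

We work with $\infty$-categories, so all colimits are homotopy colimits, and we fix a presentably symmetric monoidal $\infty$-category $\cat{C}$. An operad $\cP$ is \emph{unital} if $\cP(0)\simeq\ast$, and \emph{reduced} if also $\cP(1)\simeq\ast$. Write $\bfF^\cP$ for the free algebra functor. A $\cP$-algebra $\bfA$ \emph{has cells} $j_\alpha\colon X_\alpha\to Y_\alpha$, indexed by a well-ordered set $\Lambda$, if $\bfA\simeq\colim_\alpha\bfA^{\le\alpha}$ for a sequence of pushouts of $\cP$-algebras
\[\begin{tikzcd}\bfF^\cP(X_\alpha)\rar\dar&\bfA^{<\alpha}\coloneqq\colim_{\beta<\alpha}\bfA^{\le\beta}\dar\\ \bfF^\cP(Y_\alpha)\rar&\bfA^{\le\alpha}.\end{tikzcd}\]
The $j_\alpha$ may be any morphisms of $\cat{C}$. By the small object argument, every algebra has such a presentation.

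Let $W$ be the monoid of finitely supported functions $w\colon\Lambda\to\bN$. It is well-ordered by declaring $v<w$ if $v_\alpha<w_\alpha$ at the largest $\alpha$ where the two differ. Put $|w|=\sum w_\alpha$ and $\fS_w=\prod\fS_{w_\alpha}\subset\fS_{|w|}$, and let $j^{\pp w}$ be the pushout product of $w_\alpha$ copies of each $j_\alpha$. Finally, let $\rho_r$ be the $(r-1)$-dimensional standard representation of $\fS_r$, and let $\iota_{k,r}\colon\partial D(k\rho_r)\to D(k\rho_r)$ be the inclusion of the unit sphere of $k\rho_r$ into the unit disk.

\begin{theorem}\label{thm:main}
Let $k\ge1$, let $\cQ$ be a unital operad, and let $\bfA$ be an $\cE_k\otimes\cQ$-algebra in $\cat{C}$ with cells $(j_\alpha)_{\alpha\in\Lambda}$. Then the underlying $\cE_k$-algebra of $\bfA$ has cells
\[\cQ(r)\otimes_{\fS_w}\big(\iota_{k,r}\pp j^{\pp w}\big),\qquad r=|w|,\]
one for each non-zero $w\in W$, attached in the order of $W$.
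\end{theorem}

For $\cQ=\cE_m$, the additivity theorem \cite{Dunn}, \cite[Theorem 5.1.2.2]{HA} turns this into a statement about the spaces $\mathrm{Conf}_r(\bR^m)$ of ordered configurations.

\begin{corollary}\label{cor:cubes}
Let $\bfA$ be an $\cE_{k+m}$-algebra in spaces with cells $\partial D^{d_\alpha}\to D^{d_\alpha}$. As an $\cE_k$-algebra it has one cell for each non-zero $w\in W$, namely the inclusion of the sphere bundle into the disk bundle of
\[\mathrm{Conf}_r(\bR^m)\times_{\fS_w}\Big(k\rho_r\oplus\bigoplus_\alpha(\bR^{d_\alpha})^{w_\alpha}\Big)\lra\mathrm{Conf}_r(\bR^m)/\fS_w,\qquad r=|w|.\]
In particular, for $m=1$ it has one ordinary $\cE_k$-cell of dimension $k(r-1)+d_{\alpha_1}+\cdots+d_{\alpha_r}$ for each non-empty word $\alpha_1\cdots\alpha_r$ in $\Lambda$.
\end{corollary}

The case of a single $0$-cell is \cite[Theorems 1.1 and 1.2]{KKM}. Those theorems are stated without units, but everything is then graded by the number of points and one may discard degree $0$.

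It is natural to try to replace $\cE_k$ by an arbitrary operad as well. For a unital operad $\cP$, let $\Pi_\cP(r)$ be the $\infty$-category of partitions of $\{1,\ldots,r\}$ in which a morphism merges blocks using operations of $\cP$. For a diagram $E$ on it, let $L_\cP E$ be the colimit of $E$ over the morphisms from the other partitions to the one-block partition $\ho$. If $\cO=\cP\otimes\cQ$, the spaces $\cO_r(\lambda,\mu)=\prod_{B\in\lambda\wedge\mu}\cO(B)$ form a diagram on $\Pi_\cP(r)\times\Pi_\cQ(r)$, where $\lambda\wedge\mu$ is the common refinement. Precise definitions are in Section \ref{sec:latching}.

\begin{theorem}\label{thm:tensor}
For unital operads $\cP$ and $\cQ$ and $r\ge2$, there is an $\fS_r$-equivariant pushout square
\[\begin{tikzcd}L_\cP L_\cQ\cO_r\rar\dar[swap]{c_r}&L_\cP\cO_r(-,\ho)\dar\\ L_\cQ\cO_r(\ho,-)\rar&(\cP\otimes\cQ)(r).\end{tikzcd}\]
If $\cP$ is reduced, a $\cP\otimes\cQ$-algebra with cells $(j_\alpha)$ has $\cP$-cells $(c_{|w|}\pp j^{\pp w})_{h\fS_w}$ for $0\neq w\in W$, where $c_1$ is $\varnothing\to\cQ(1)$.
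\end{theorem}

The first three corners involve only arities less than $r$, so this describes $(\cP\otimes\cQ)(r)$ inductively. The cells of Theorem \ref{thm:main} are much simpler than $c_r$, being products of $\cQ(r)$ with a map that does not depend on $\cQ$. For any reduced $\cP$ we put $\Lk_\cP(r)=L_\cP(\ast)$ and construct a canonical square
\begin{equation}\label{eqn:theta}\begin{tikzcd}\Lk_\cP(r)\times\cQ(r)\rar\dar&L_\cP\cO_r(-,\ho)\dar\\ \cQ(r)\rar&(\cP\otimes\cQ)(r).\end{tikzcd}\end{equation}
We say $(\cP,\cQ)$ \emph{has product cells} if this is a pushout for all $r\ge1$. In that case Theorem \ref{thm:main} holds for $\cP$, with $\Lk_\cP(r)\to\ast$ in place of $\iota_{k,r}$. Our last result says exactly when this happens for all reduced $\cQ$. Let $\cA_2$ be the discrete reduced operad whose algebras in sets are sets with a unital binary operation.

\begin{theorem}\label{thm:classify}
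The following are equivalent for a reduced operad $\cP$:
\begin{enumerate}[\indent (i)]
\item $(\cP,\cQ)$ has product cells for every reduced $\cQ$,
\item $(\cP,\cA_2)$ has product cells,
\item for every field $\bF$ there is a $k\in\{0,1,\ldots,\infty\}$ and an isomorphism of operads $H_*(\cP;\bF)\cong H_*(\cE_k;\bF)$.
\end{enumerate}
\end{theorem}

The number $k$ may depend on $\bF$, as it does for the rationalization of $\cE_3$.

\begin{remark}
The cells of Corollary \ref{cor:cubes} are those predicted by the computation of $\cE_k$-indecomposables as iterated bar constructions \cite{GKRW}. In spectra, Antol\'in-Camarena, Brantner and Heuts identify $\mathbf{1}\circ_{\cE_k}\cE_{k+m}$ with the $k$-fold operadic suspension of $\cE_m$ \cite[Theorem 1.6]{ABH}. These methods see the cells only after suspension, whereas our statements are unstable and have no connectivity hypotheses.

For reduced operads and $r=2$, Theorem \ref{thm:tensor} is the formula $(\cP\otimes\cQ)(2)\simeq\cP(2)\ast\cQ(2)$ of Fiedorowicz and Vogt \cite[Section 4]{FV}. In higher arities, Schlank and Yanovski \cite{SY} and Liu \cite{Liu} proved connectivity estimates. Pairs of partitions appear in the description by Boavida de Brito and Weiss of the configuration category of a product of manifolds \cite{BW}. The strategy of attaching cells one rank at a time is that of \cite[Section 3]{KKM}, and filtering an algebra by its cells is a technique of \cite{GKRW}.
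\end{remark}

\tableofcontents

\section{Recollections on operads and their algebras}

Our reference is \cite[Chapters 2 and 3]{HA}. An operad is an $\infty$-operad with one colour, and $\cP(S)$ is its space of operations with inputs a finite set $S$. The operads $\cE_k$ are reduced, and $\cE_0$ has no operations of arity $\ge2$. The objects of $\cP^\otimes$ are finite sets. A morphism $I\to I'$ is a pointed map $u\colon I_+\to I'_+$ together with a point of $\prod_{i\in I'}\cP(u^{-1}(i))$. The inert and active morphisms form a factorization system on $\cP^\otimes$.

Free algebras are given by $\bfF^\cP(X)=\bigsqcup_r\cP(r)\otimes_{\fS_r}X^{\otimes r}$. The forgetful functor is monadic and preserves sifted colimits, so an algebra is the geometric realization of its monadic bar resolution. A colimit-preserving symmetric monoidal functor preserves free algebras and colimits of algebras, and hence cell structures.

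The Boardman--Vogt tensor product satisfies $\cat{Alg}_{\cP\otimes\cQ}(\cat{C})\simeq\cat{Alg}_\cP(\cat{Alg}_\cQ(\cat{C}))$. Thus a $\cP\otimes\cQ$-algebra in the $\infty$-category $\cat{Spc}$ of spaces is a functor $A\colon\cP^\otimes\times\cQ^\otimes\to\cat{Spc}$ for which the inert maps induce equivalences $A(I,J)\simeq A(1,1)^{I\times J}$.

\begin{lemma}\label{lem:unital}
If $\cP$ and $\cQ$ are unital, then $\cP\otimes\cQ$ is unital, $\cP\otimes\cE_0\simeq\cP$, and $\cP(1)\times\cQ(1)\simeq(\cP\otimes\cQ)(1)$.
\end{lemma}

\begin{proof}
The first two statements hold because $-\otimes\cE_0$ is a localization onto the unital operads \cite[Proposition 2.3.1.9]{HA}. Algebras over a unital operad in a cocartesian monoidal $\infty$-category are just functors out of its underlying $\infty$-category \cite[Proposition 2.4.3.9]{HA}. Applying this twice, starting from $(\cat{Spc},\sqcup)$, shows that restriction identifies $(\cP\otimes\cQ)(1)$-spaces with $\cP(1)\times\cQ(1)$-spaces. The third statement follows.
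\end{proof}

We shall use two further results, the second only in Section \ref{sec:classify}.

\begin{theorem}[Theorem A.3.1 of \cite{HA}]\label{thm:svk}
Let $U\mapsto Z_U$ be an order-preserving map from a poset to the open subsets of a topological space $Z$. If $\{U\mid z\in Z_U\}$ is weakly contractible for each $z\in Z$, then $\colim_UZ_U\simeq Z$.
\end{theorem}

\begin{theorem}[Theorem 1.0.1 of \cite{SY}]\label{thm:sy}
Let $\cP$ and $\cQ$ be reduced. If all $\cP(r)$ are $d_1$-connected and all $\cQ(r)$ are $d_2$-connected, then all $(\cP\otimes\cQ)(r)$ are $(d_1+d_2+2)$-connected.
\end{theorem}

Here $(-1)$-connected means non-empty. The \emph{comparison map} of a commutative square is the map from the pushout to the last corner. We write arrows as $a=(a^0\to a^1)$, and call a morphism of arrows \emph{cocartesian} if it is a pushout square. Cocartesian morphisms are closed under composition and colimits, and if $f$ and $gf$ are cocartesian then so is $g$. They are exactly the cobase changes of morphisms between invertible arrows. It follows that they are also closed under pushout products.

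\section{Latching spaces}\label{sec:latching}

In this section we prove the first part of Theorem \ref{thm:tensor}. Let $\cP$ and $\cQ$ be unital, $\cO=\cP\otimes\cQ$, and let $S$ be a non-empty finite set.

\begin{definition}
The $\infty$-category $\cat{K}_\cP(S)$ has as objects the pairs $(I,f\colon S\to I)$. Its morphisms $(I,f)\to(I',f')$ are the morphisms of $\cP^\otimes$ whose underlying map $u$ satisfies $uf=f'$. We let $\Pi_\cP(S)$ be the full subcategory where $f$ is surjective.
\end{definition}

We identify the objects of $\Pi_\cP(S)$ with partitions of $S$, and a partition with its set of blocks. Then $\Map(\lambda,\lambda')=\prod_{B\in\lambda'}\cP(\lambda|_B)$ if $\lambda$ refines $\lambda'$, and it is empty otherwise. We write $\hz$ for the partition into singletons, $\ho$ for the one-block partition, and $h_\lambda=\Map(\lambda,-)$.

Since $\cP(0)\simeq\ast$, the inclusion $\Pi_\cP(S)\subset\cat{K}_\cP(S)$ has a right adjoint $(I,f)\mapsto(f(S),f)$. The inert morphism $I\to f(S)$ is a retraction of the counit. For non-empty $T\subset S$, restricting $f$ and then applying the right adjoint gives a functor $\Pi_\cP(S)\to\Pi_\cP(T)$, written $\lambda\mapsto\lambda|_T$.

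\begin{definition}
For a functor $E$ from $\Pi_\cP(S)$ to a cocomplete $\infty$-category, the \emph{latching map} is
\[L_\cP E\coloneqq\colim_{\lambda\to\ho,\ \lambda\neq\ho}E(\lambda)\lra E(\ho).\]
\end{definition}

This construction preserves colimits in $E$. We have $L_\cP h_{\ho}=\varnothing$, and the latching map of $h_\lambda$ is an equivalence for $\lambda\ne\ho$.

The same definition applies to a finite product $\Pi$ of such categories. Put $\tau=(\ho,\ldots,\ho)$, and let $\Pi'$ be the full subcategory on the other objects. The latching map of $E$ is then $\colim_{\Pi'_{/\tau}}E\to E(\tau)$, and it is an equivalence if and only if $E$ is left Kan extended from $\Pi'$. It is the map of weighted colimits induced by the inclusion into $\Map(-,\tau)$ of its part over $\Pi'$. This inclusion is the external pushout product of the corresponding inclusions for the factors, which has two consequences.
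\begin{enumerate}[\indent (L1)]
\item For $\Pi=\Pi_\cP(S)\times\Pi_\cQ(S)$, the source of the latching map is the pushout of $L_\cP E(-,\ho)\leftarrow L_\cP L_\cQ E\to L_\cQ E(\ho,-)$.
\item The latching map of an external product of diagrams of spaces is the pushout product of their latching maps.
\end{enumerate}

A \emph{graded algebra} is an $\cO$-algebra $\bfA$ in spaces with a map to the commutative monoid $\bN^S$. We write $A_n$ for its part of degree $n\in\bN^S$, and $1_T$ for the indicator function of $T\subset S$. Let $\cat{K}\to\cP^\otimes\times\cQ^\otimes$ be the left fibration classified by $(I,J)\mapsto(\bN^S)^{I\times J}$. An object $(I,J,n)$ is a matrix of degrees $n_{ij}$, and its \emph{total degree} is their sum. Morphisms do not increase total degree, and pairs of active morphisms preserve it. Taking fibres identifies graded algebras with functors $A\colon\cat{K}\to\cat{Spc}$ that are \emph{Segal}, meaning that the inert maps induce equivalences $A(I,J,n)\simeq\prod_{i,j}A_{n_{ij}}$.

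A matrix of total degree $1_S$ is the same as a map $S\to I\times J$. So these matrices span a full subcategory $\cat{K}_==\cat{K}_\cP(S)\times\cat{K}_\cQ(S)$ of $\cat{K}$, which contains $\Pi=\Pi_\cP(S)\times\Pi_\cQ(S)$. If $A_0\simeq\ast$, the restriction of $A$ to $\Pi$ is
\[A(\lambda,\mu)=\prod_{B\in\lambda\wedge\mu}A_{1_B}.\]
For $\bfA=\bfF^\cO(S)$, with $s$ in degree $1_{\{s\}}$, we have $A_{1_B}=\cO(B)$. We call the resulting diagram $\cO_S$. It is natural in bijections of $S$.

For a downward closed subset $D\subset\bN^S$ containing $0$, let $\cat{K}_D\subset\cat{K}$ be the full subcategory of matrices with total degree in $D$.

\begin{lemma}\label{lem:ran}
The right Kan extension to $\cat{K}$ of a Segal functor $B$ on $\cat{K}_D$ is
\[R_DB(I,J,n)\simeq\prod_{(i,j)\,:\,n_{ij}\in D}B_{n_{ij}}.\]
In particular it is a graded algebra.
\end{lemma}

\begin{proof}
We must take the limit of $B$ over the morphisms from $(I,J,n)$ to objects of $\cat{K}_D$. By the inert--active factorization, and since active morphisms preserve total degree, the inclusion of the pairs of inert morphisms has a right adjoint. We may therefore take the limit over these. They form the poset of pairs $I'\subset I$, $J'\subset J$ such that the submatrix $I'\times J'$ has total degree in $D$, ordered by reverse inclusion. As $B$ is Segal, its restriction to this poset is right Kan extended from the discrete subposet of pairs of singletons.
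\end{proof}

\begin{proposition}\label{prop:latching}
Let $\bfA$ be a graded algebra with $A_0\simeq\ast$. Suppose it is an iterated colimit of free algebras on points whose degrees are different from $1_S$. Then the latching map of $A|_\Pi$ is an equivalence.
\end{proposition}

\begin{proof}
Let $D=\{n\le1_S\}$ and $D'=D\setminus\{1_S\}$. Let $\cat{K}^\circ\subset\cat{K}_D$ be the full subcategory of matrices with no entry equal to $1_S$, and let $A'$ be the left Kan extension of $A|_{\cat{K}^\circ}$ to $\cat{K}_D$. We will show that $A'\to A|_{\cat{K}_D}$ is an equivalence.

Let $B$ be a Segal functor on $\cat{K}_D$. By Lemma \ref{lem:ran}, $R_DB\to R_{D'}B$ is an equivalence in every degree other than $1_S$. The hypothesis on $\bfA$ implies that $\Map(\bfA,-)$ takes it to an equivalence. The same lemma shows that $B|_{\cat{K}^\circ}$ is right Kan extended from $\cat{K}_{D'}$. Hence
\[\Map(A|_{\cat{K}_D},B)\simeq\Map(A|_{\cat{K}_{D'}},B|_{\cat{K}_{D'}})\simeq\Map(A|_{\cat{K}^\circ},B|_{\cat{K}^\circ})\simeq\Map(A',B).\]
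By the Yoneda lemma it remains to prove that $A'$ is Segal. This is clear on $\cat{K}^\circ$. Any other object $x$ has a single non-zero entry $1_S$. As $A'_0\simeq\ast$, we need that $A'$ inverts the inert morphism $x\to\tau$.

Only objects of $\cat{K}_=$ map to objects of $\cat{K}_=$ within $\cat{K}_D$, so $A'|_{\cat{K}_=}$ is left Kan extended from $\cat{K}_=\cap\cat{K}^\circ$. The right adjoint $\cat{K}_=\to\Pi$ restricts to a right adjoint $\cat{K}_=\cap\cat{K}^\circ\to\Pi'$. The functor $A$ inverts the counits, because their inert retractions only delete entries of degree $0$. So $A|_{\cat{K}_=\cap\cat{K}^\circ}$ is left Kan extended from $\Pi'$, and therefore
\begin{equation}\label{eqn:lan}\text{$A'|_{\cat{K}_=}$ is the left Kan extension of $A|_{\Pi'}$.}\end{equation}
In particular $A'|_{\cat{K}_=}$ is left Kan extended from $\Pi$. It thus inverts the counit $\tau\to x$, and also its retraction $x\to\tau$.

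We conclude that $A'(\tau)\to A(\tau)$ is an equivalence. By \eqref{eqn:lan}, this is the latching map.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:tensor}]
For $|S|\ge2$, the generators of $\bfF^\cO(S)$ have degrees different from $1_S$. Apply Proposition \ref{prop:latching} and (L1).
\end{proof}

\section{Product cells for the little cubes operads}

From now on $\cP$ is reduced. We begin by constructing the square \eqref{eqn:theta}.

Let $\bfA=\bfF^\cO(S)$. For $(I,f)\in\cat{K}_\cP(S)$ and $s\in S$, the space of morphisms $\{s\}\to I$ in $\cP^\otimes$ lying over $s\mapsto f(s)$ is contractible. Applying such a morphism to the generator $s$ gives a point $a_s\in A^I$, naturally in $(I,f)$. It has $s$ in position $f(s)$ and the unit elsewhere. Since $A^I$ is a $\cQ$-algebra naturally in $I$, we may apply a morphism $S\to J$ of $\cQ^\otimes$ to $(a_s)_{s\in S}\in(A^I)^S$. This defines a natural transformation
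\[\theta\colon h_{\hz}(\mu)=\prod_{T\in\mu}\cQ(T)\lra\cO_S(\lambda,\mu)\]
on $\Pi_\cP(S)\times\Pi_\cQ(S)$, whose source is constant in $\lambda$. It is natural in bijections of $S$. Taking latching maps in $\lambda$, and writing $\Lk_\cP(S)=L_\cP(\ast)$, gives squares
\[\Theta_S(\mu)\colon\quad\begin{tikzcd}\Lk_\cP(S)\times h_{\hz}(\mu)\rar\dar&L_\cP\cO_S(-,\mu)\dar\\ h_{\hz}(\mu)\rar&\cO_S(\ho,\mu)\end{tikzcd}\]
which are natural in $\mu$. The square \eqref{eqn:theta} is $\Theta_S\coloneqq\Theta_S(\ho)$. For $|S|=1$ it is a pushout by Lemma \ref{lem:unital}.

\begin{lemma}\label{lem:reduce}
For $|S|\ge2$, the comparison map of $\Theta_S$ is a cobase change of the map obtained by applying $L_\cQ$ to the comparison maps of the squares $\Theta_S(\mu)$.
\end{lemma}

\begin{proof}
Regard $\Theta_S(\mu)$ as a morphism $a(\mu)\to b(\mu)$ from its left column to its right column. Since $\hz\ne\ho$, we have $L_\cQ a\simeq a(\ho)$. So $\Theta_S$ is the composite $L_\cQ a\to L_\cQ b\to b(\ho)$, and the second morphism is cocartesian by the first part of Theorem \ref{thm:tensor}.
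\end{proof}

Now fix a partition $\mu=\{S_1,\ldots,S_t\}$. Let $\Pi=\prod_j\Pi_\cP(S_j)$, with $\tau$ and $\Pi'$ as before, and let $\pi\colon\Pi_\cP(S)\to\Pi$ be the restriction functor. For $x=(\lambda_1,\ldots,\lambda_t)\in\Pi$, denote the latching map of $\pi^*h_x$ by
\[\kappa_x\colon L_\cP(\pi^*h_x)\lra h_x(\tau)=\prod_j\cP(\lambda_j).\]
These maps depend only on $\cP$. Put $C=\prod_j\cQ(S_j)$ and $E(x)=\prod_j\cO_{S_j}(\lambda_j,\ho)$. The product of the maps $\theta$ for the sets $S_j$ makes $E$ a diagram of spaces under $C$. By construction, $\theta(-,\mu)$ is the resulting map $C\to\pi^*E$. For a space $Z$ and a space $Y$ under $C$, let
\[Z\odot Y=(Z\times Y)\cup_{Z\times C}C\]
be the copower in $\cat{Spc}_{C/}$.

\begin{lemma}\label{lem:kunneth}
If each $\Theta_{S_j}$ is a pushout, then the comparison map of $\Theta_S(\mu)$ is a colimit in $\cat{Spc}_{C/}$ of maps $\kappa_x\odot E(y)$ with $x,y\in\Pi'$.
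\end{lemma}

\begin{proof}
The comparison map is the latching map of $\pi^*E$, formed in $\cat{Spc}_{C/}$. By (L2), the morphism from the latching map of the constant diagram $C$ on $\Pi$ to that of $E$, both formed in spaces, is the pushout product of the squares $\Theta_{S_j}$. It is therefore cocartesian. This says that, as a diagram in $\cat{Spc}_{C/}$, $E$ is left Kan extended from $\Pi'$. In other words $E\simeq\int^{x\in\Pi'}h_x\odot E(x)$. Restriction along $\pi$ and the formation of latching maps preserve colimits, so the comparison map is the coend $\int^{x\in\Pi'}\kappa_x\odot E(x)$.
\end{proof}

The next lemma is the only geometric input. For $t=2$ its second statement is closely related to Lurie's description of the tensor product of two free $\cE_k$-algebras \cite[Section 5.3.3]{HA}.

\begin{lemma}\label{lem:geometry}
Let $\cP=\cE_k$ with $1\le k<\infty$. Then $\Lk_\cP(r)\simeq\partial D(k\rho_r)$ as $\fS_r$-spaces, and $\kappa_x$ is an equivalence for all $\mu$ and all $x\ne\tau$.
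\end{lemma}

\begin{proof}
Let $\bI=(0,1)$, and call a product of $k$ open intervals in $\bI$ a box. Let $\cat{U}$ be the poset, under inclusion, of products $U=\prod_{s\in S}U_s\subset(\bI^k)^S$ of boxes such that any two $U_s$ are equal or disjoint and not all are equal. These sets avoid the thin diagonal $\Delta$. For $z\notin\Delta$, the poset of those $U$ containing $z$ is non-empty and cofiltered, as one sees by taking small boxes around the distinct points $z_s$. So for every subspace $Z\subset(\bI^k)^S$, Theorem \ref{thm:svk} gives
\begin{equation}\label{eqn:cover}\colim_{U\in\cat{U}}\,(Z\cap U)\simeq Z\setminus\Delta.\end{equation}

Each $U$ determines a partition $\lambda_U\neq\ho$, recording which boxes are equal. Inclusions of boxes are rectilinear embeddings, so $U\mapsto\lambda_U$ is a functor $\cat{U}\to\Pi_\cP(S)_{/\ho}$. For $x=(\lambda_1,\ldots,\lambda_t)$, let $Z_x$ be the set of $z$ such that, for $s$ and $s'$ in the same $S_j$, we have $z_s=z_{s'}$ exactly when $s$ and $s'$ lie in one block of $\lambda_j$. Taking the centres of little cubes gives equivalences
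\[\pi^*h_x(\lambda_U)\simeq Z_x\cap U,\qquad\pi^*h_x(\ho)\simeq Z_x,\]
compatible with all inclusions. If $x\ne\tau$ then $Z_x$ is disjoint from $\Delta$. Hence \eqref{eqn:cover} shows that
\begin{equation}\label{eqn:kappa}\colim_{U\in\cat{U}}\pi^*h_x(\lambda_U)\lra\pi^*h_x(\ho)\end{equation}
is an equivalence.

The case $t=1$ says that the natural map $\colim_\cat{U}E(\lambda_U)\to L_\cP E$ is an equivalence for $E=h_\lambda$ with $\lambda\ne\ho$. Both sides are empty for $E=h_{\ho}$, and both preserve colimits, so it is an equivalence for all $E$. Thus \eqref{eqn:kappa} is $\kappa_x$. Finally, each $U$ is contractible, so $E=\ast$ gives $\Lk_\cP(S)\simeq(\bI^k)^S\setminus\Delta$. This is natural in $S$, and $(\bI^k)^r\setminus\Delta$ is equivariantly equivalent to $\partial D(k\rho_r)$.
\end{proof}

\begin{proposition}\label{prop:product}
For $1\le k<\infty$ and any unital $\cQ$, the pair $(\cE_k,\cQ)$ has product cells.
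\end{proposition}

\begin{proof}
We show that $\Theta_S$ is a pushout by induction on $|S|$, the case $|S|=1$ being known. For $\mu\ne\ho$ the blocks $S_j$ are smaller than $S$, so $\Theta_S(\mu)$ is a pushout by Lemmas \ref{lem:kunneth} and \ref{lem:geometry}. Now apply Lemma \ref{lem:reduce}.
\end{proof}

\section{Transferring cell structures}

We now pass from spaces of operations to algebras. Let $\cP$ be reduced and $\cQ$ unital. Suppose we are given, for each $r\ge1$, an $\fS_r$-equivariant map $c_r$ and an equivariant cocartesian morphism
\begin{equation}\label{eqn:cells}c_r\lra\big(L_\cP\cO_r(-,\ho)\to\cO(r)\big).\end{equation}

\begin{proposition}\label{prop:transfer}
An $\cO$-algebra in $\cat{C}$ with cells $(j_\alpha)_{\alpha\in\Lambda}$ has $\cP$-cells $(c_{|w|}\pp j^{\pp w})_{h\fS_w}$ for $0\ne w\in W$, attached in the order of $W$.
\end{proposition}

We first treat the universal free algebra. Let $\cat{V}$ be the $\infty$-category of functors to spaces from the groupoid of finite sets over $\Lambda$. With Day convolution, it is the free presentably symmetric monoidal $\infty$-category on objects $z_\alpha$. A finite set over $\Lambda$ has a \emph{weight} $w\in W$, recording the sizes of its fibres, and an object concentrated in weight $w$ is an $\fS_w$-space. The algebra $\bfG=\bfF^\cO(\bigsqcup z_\alpha)$ has $\bfG(S)=\cO(S)$.

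\begin{lemma}\label{lem:free}
As a $\cP$-algebra, $\bfG$ has cells $c_{|w|}$ placed in weight $w$, for $0\ne w\in W$. The map $\bfG^{\le w}\to\bfG$ is an equivalence in weights $\le w$.
\end{lemma}

\begin{proof}
Let $\bfB$ be a $\cP$-algebra with $\bfB(\varnothing)\simeq\ast$, and attach a cell $X\to Y$ concentrated in weight $w\ne0$. We claim that in weights $\le w$ the result is the pushout $\bfB\cup_XY$ of underlying objects. Both constructions preserve sifted colimits of spans $Y\leftarrow X\to\bfB$. By a monadic bar resolution we may therefore assume that $Y=X\sqcup Z$ and $\bfB=\bfF^\cP(X\sqcup V)$, with $V$ empty in weight $0$. Then the claim follows from the formula for free algebras, since $\cP(1)\simeq\ast$.

Let $\bfG^{\le0}$ be the initial $\cP$-algebra. Suppose that $\bfG^{<w}\to\bfG$ has been constructed and is an equivalence in weights $<w$. Choose $S$ of weight $w$, and apply the colimit-preserving symmetric monoidal functor $\cat{V}\to\cat{Spc}$ sending $z_\alpha$ to the fibre of $S$ over $\alpha$. The image of $\bfG^{<w}$ maps to $\bfF^\cO(S)$, so it is a graded $\cP$-algebra. Its part of degree $1_T$ is $\bfG^{<w}(T)$, and its cells have no points of degree $1_S$. Apply Proposition \ref{prop:latching} to the pair of operads $(\cP,\cE_0)$, for which $L_{\cE_0}$ is always empty. It shows that
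\[L_\cP\Big(\lambda\mapsto\prod_{B\in\lambda}\bfG^{<w}(B)\Big)\lra\bfG^{<w}(S)\]
is an equivalence. Proper subsets of $S$ have weight $<w$. So this identifies $\bfG^{<w}(S)\to\bfG(S)$ with $L_\cP\cO_S(-,\ho)\to\cO(S)$, equivariantly for $\fS_w$.

Thus \eqref{eqn:cells} provides an attaching map for the cell $c_{|w|}$, together with a map $\bfG^{\le w}\to\bfG$. By the claim, the latter is an equivalence in weights $\le w$. The colimit over all $w$ is then equivalent to $\bfG$.
\end{proof}

A general algebra will be filtered so that its associated graded is free. Taking cofibres would lose unstable information, so we remember each step of the filtration as an arrow instead.

Give $[1]=\{0<1\}$ the monoidal structure $\min$, and let $W^\delta$ be the underlying discrete monoid of $W$. Consider the Day convolutions
\[\cat{Fil}=\Fun(W,\cat{C}),\qquad\cat{Gr}=\Fun(W^\delta\times[1],\cat{C}).\]
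An object of $\cat{Gr}$ is a $W$-graded arrow, and the tensor product is the graded pushout product. We call a morphism of $\cat{Gr}$ cocartesian if it is so in each weight. We write $a[w]\in\cat{Gr}$ for the arrow $a$ placed in weight $w$, and $X\langle w\rangle\in\cat{Fil}$ for the object which is $X$ in filtrations $\ge w$ and initial otherwise. Define
\[\gr\colon\cat{Fil}\lra\cat{Gr},\qquad(\gr V)_w=\big(V_{<w}\coloneqq\colim_{v<w}V_v\to V_w\big).\]
This functor preserves colimits. It is also lax symmetric monoidal. Indeed, addition in $W$ preserves strict inequalities, so the lexicographic order makes $W\times[1]$ a monoidal poset. Then $\gr$ is left Kan extension along the monoidal functor $w\mapsto(w,1)$ into this poset, followed by restriction along the monoidal functor from $W^\delta\times[1]$.

\begin{lemma}\label{lem:gr}
Let $\cR$ be any operad.
\begin{enumerate}[\indent (i)]
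\item The functor $\bfF^\cR$ on $\cat{Gr}$ preserves cocartesian morphisms, and cocartesian morphisms of $\cR$-algebras are closed under colimits of algebras.
\item For $V\in\cat{Fil}$, the map $\bfF^\cR(\gr V)\to\gr\bfF^\cR(V)$ is cocartesian.
\item For a diagram $\bfB_i$ of $\cR$-algebras in $\cat{Fil}$, the map $\colim\gr\bfB_i\to\gr\colim\bfB_i$ is cocartesian, where the colimits are formed in algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
Cocartesian morphisms are closed under tensor products and colimits in $\cat{Gr}$. Part (i) follows, using $\colim_i\bfH_i\simeq|\bfF^\cR(\colim_i\cR^\bullet H_i)|$ for the second statement.

The map $(\varnothing\to X)[w]\to\gr X\langle w\rangle$ is an equivalence in weights $\le w$. In higher weights it is a morphism between invertible arrows. So it is cocartesian, and in particular so is the unit map of $\gr$. By cancellation, $\gr V\otimes\gr V'\to\gr(V\otimes V')$ is cocartesian when $V$ and $V'$ are of the form $X\langle w\rangle$. These generate under colimits, so it is cocartesian in general, and (ii) follows.

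Both sides of (iii) preserve geometric realizations, so we may assume $\bfB_i=\bfF^\cR(V_i)$ for a diagram $V_i$. In
\[\colim\bfF^\cR(\gr V_i)\lra\colim\gr\bfF^\cR(V_i)\lra\gr\bfF^\cR(\colim V_i),\]
the first map and the composite are cocartesian by (i) and (ii). Hence so is the second.
\end{proof}

For an algebra $\bfH$ in $\cat{Gr}$, we write $\bfH\cup_ab$ for the result of attaching a cell $a[w]\to b[w]$.

\begin{lemma}\label{lem:glue}
Let $\bfB$ be an $\cR$-algebra in $\cat{Fil}$ and $\bfH\to\gr\bfB$ a cocartesian morphism of algebras. Suppose given a morphism of arrows $a\to b$, a map $a[w]\to\bfH$, and an extension of the composite $a^0\to B_{<w}$ over $b^0$. Put $\partial=b^0\cup_{a^0}a^1$. Let $\bfB'$ be obtained from $\bfB$ by attaching the cell $\partial\langle w\rangle\to b^1\langle w\rangle$ along the resulting map $\partial\to B_w$. Then there is an induced cocartesian morphism $\bfH\cup_ab\to\gr\bfB'$.
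\end{lemma}

\begin{proof}
Let $a'=(b^0\to\partial)$. The morphism $a\to a'$ is cocartesian, and the given extension amounts to an extension of $a[w]\to\gr\bfB$ over $a'[w]$. The morphism $a'\to b$ is a cobase change of $(\varnothing\to\partial)\to(\varnothing\to b^1)$. We obtain maps
\[\bfH\cup_ab\lra\gr\bfB\cup_{a'}b\simeq\gr\bfB\cup_{(\varnothing\to\partial)}(\varnothing\to b^1)\lra\gr\bfB'.\]
The first is cocartesian by Lemma \ref{lem:gr}(i). The last factors through the pushout of $\gr\bfB\leftarrow\gr\bfF^\cR(\partial\langle w\rangle)\to\gr\bfF^\cR(b^1\langle w\rangle)$. Its first factor is cocartesian by parts (i) and (ii) of that lemma, and its second by part (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Let $\bfA$ be the given algebra, and let $e_\alpha\in W$ be the generator corresponding to $\alpha$. We now write $\bfG^{\le w}\to\bfG$ for the images of the algebras of Lemma \ref{lem:free} under the functor $\cat{V}\to\cat{Gr}$ sending $z_\alpha$ to $j_\alpha[e_\alpha]$. Thus $\bfG=\bfF^\cO(\bigsqcup j_\alpha[e_\alpha])$, the map $\bfG^{\le w}\to\bfG$ is an equivalence in weights $\le w$, and $\bfG^{\le w}=\bfG^{<w}\cup_ab$ where
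\[a=c_{|w|}^0\otimes_{\fS_w}j^{\pp w},\qquad b=c_{|w|}^1\otimes_{\fS_w}j^{\pp w}.\]
The comparison map $\partial\to b^1$ of this square is $(c_{|w|}\pp j^{\pp w})_{h\fS_w}$.

We first lift $\bfA$ to an $\cO$-algebra $\tilde\bfA$ in $\cat{Fil}$ with a cocartesian morphism $\bfG\to\gr\tilde\bfA$, by attaching the cell $j_\alpha$ in filtration $e_\alpha$. Suppose that $\tilde\bfA^{<\alpha}$ has been constructed and has colimit $\bfA^{<\alpha}$ over $W$. Its cells lie in the submonoid $\{v<e_\alpha\}$, so it is left Kan extended from that submonoid. Hence $\tilde A^{<\alpha}_{<e_\alpha}\simeq A^{<\alpha}$, and the attaching map of $j_\alpha$ lands in this object. Apply Lemma \ref{lem:glue} to the morphism $(\varnothing\to\varnothing)\to j_\alpha$. This produces $\tilde\bfA^{\le\alpha}$ and a cocartesian morphism $\bfF^\cO(\bigsqcup_{\beta\le\alpha}j_\beta[e_\beta])\to\gr\tilde\bfA^{\le\alpha}$. At limit stages we use Lemma \ref{lem:gr}.

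Next we construct, by induction on $w$, maps of filtered $\cP$-algebras $\bfB^{\le w}\to\tilde\bfA$ and commutative squares of $\cP$-algebras
\[\begin{tikzcd}\bfG^{\le w}\rar\dar&\gr\bfB^{\le w}\dar\\ \bfG\rar&\gr\tilde\bfA\end{tikzcd}\]
with cocartesian rows. Given such a square, cancellation shows that its right column is cocartesian in weights $\le w$. Induction on $v\le w$ then shows that $B^{\le w}_v\to\tilde A_v$ is an equivalence.

Let $\bfB^{\le0}$ be initial. For $w>0$ put $\bfB^{<w}=\colim_{v<w}\bfB^{\le v}$. Then $\bfG^{<w}\to\gr\bfB^{<w}$ is cocartesian by Lemma \ref{lem:gr}, and $B^{<w}_{<w}\to\tilde A_{<w}$ is an equivalence. So the map $b^0\to\tilde A_{<w}$ coming from $b[w]\to\bfG\to\gr\tilde\bfA$ lifts uniquely to $B^{<w}_{<w}$, extending the given map on $a^0$. Define $\bfB^{\le w}$ by Lemma \ref{lem:glue}. The map $b^1\to\tilde A_w$ extends $\bfB^{<w}\to\tilde\bfA$ to $\bfB^{\le w}$ and completes the square.

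It follows that $\colim_w\bfB^{\le w}\simeq\tilde\bfA$. Applying the colimit-preserving symmetric monoidal functor $\colim_W\colon\cat{Fil}\to\cat{C}$ gives the desired cell structure on $\bfA$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:tensor}]
For Theorem \ref{thm:main}, apply Proposition \ref{prop:transfer} with $c_r=\cQ(r)\times\iota_{k,r}$. The morphisms \eqref{eqn:cells} are given by Proposition \ref{prop:product} and Lemma \ref{lem:geometry}. For the second part of Theorem \ref{thm:tensor} they are given by its first part and Lemma \ref{lem:unital}.
\end{proof}

\section{Relation to the homology of the little cubes operads}\label{sec:classify}

We finally prove Theorem \ref{thm:classify}. Homology is taken with coefficients in a field $\bF$, and a square is a \emph{homology pushout} if its comparison map is a homology equivalence. For a diagram $E$ of chain complexes on $\Pi_\cP(S)$, let $\Gamma(E)$ be the cofibre of its latching map. We apply $\Gamma$ to diagrams of spaces by taking chains.

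For $r\geq 1$, the set $\cA_2(r)$ consists of the planar binary trees with $r$ labelled leaves. Such a tree with $r\ge2$ splits uniquely at its root, so
\begin{equation}\label{eqn:magma}L_{\cA_2}E\simeq\bigsqcup_{\mu\text{ with two blocks}}\cA_2(2)\times E(\mu),\end{equation}
as one checks on corepresentable $E$.

The following condition is a homological version of Lurie's coherence \cite[Section 3.3.1]{HA}, whose relevance to tensor products was observed in \cite{Liu}.

\begin{lemma}\label{lem:fn}
If $(\cP,\cA_2)$ has product cells, then for every finite set $S$ the square
\[\Phi_S\colon\quad\begin{tikzcd}\bigsqcup_{s\in S}\cP(S)\times\cP(2)\rar{\circ_s}\dar&\cP(S\sqcup\{t\})\dar\\ \bigsqcup_{s\in S}\cP(S)\rar&\cP(S)\end{tikzcd}\]
is a homology pushout. Here $\circ_s$ inserts an operation with inputs $s,t$ at the input $s$, and the right-hand map inserts the nullary operation at $t$.
\end{lemma}

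\begin{proof}
Let $\cQ=\cA_2$, and let $\pi\colon\Pi_\cP(S\sqcup\{t\})\to\Pi_\cP(S)$ be restriction. We first prove by induction on $|S|\ge2$ that $\Gamma(\pi^*h_{\hz})=0$.

Let $N$ be the cofibre of the map induced on chains by $\theta\colon\cQ(S)\to\cO_S(-,\ho)$. Then $\Gamma(N)=0$ by assumption. Also $N(\hz)\ne0$, because $\cO_S(\hz,\ho)\simeq\ast$ while $\cQ(S)$ has more than one point. By Lemma \ref{lem:reduce} and \eqref{eqn:magma}, the square $\Theta_{S\sqcup\{t\}}(\mu)$ is a homology pushout for every $\mu$ with two blocks. For $\mu=\{S,\{t\}\}$ this says that $\Gamma(\pi^*N)=0$.

Taking the cofibre of $h_{\hz}\otimes N(\hz)\to N$, and continuing through the partitions from finer to coarser, gives a finite filtration of $N$ with one quotient $h_\lambda\otimes V_\lambda$ for each $\lambda$. Here $V_{\hz}=N(\hz)$ and $V_{\ho}=\Gamma(N)=0$. For $\lambda\ne\hz,\ho$, the diagram $\pi^*h_\lambda$ is supported on the partitions coarser than $\lambda\sqcup\{t\}$. These form a copy of $\Pi_\cP(\lambda\sqcup\{t\})$, so $\Gamma(\pi^*h_\lambda)=0$ by the inductive hypothesis for the smaller set $\lambda$. Therefore
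\[0=\Gamma(\pi^*N)\simeq\Gamma(\pi^*h_{\hz})\otimes N(\hz),\]
and $\Gamma(\pi^*h_{\hz})=0$.

We now prove the lemma by induction on $|S|$, the cases $|S|\le1$ being clear. Let $\lambda_s$ be the partition of $S\sqcup\{t\}$ whose only non-singleton block is $\{s,t\}$. We have $\Map(\hz,\lambda_s)=\cP(2)$ and $\pi(\lambda_s)=\hz$, so there is a square of diagrams
\[\begin{tikzcd}\bigsqcup_{s\in S}h_{\lambda_s}\times\cP(2)\rar\dar&h_{\hz}\dar\\ \bigsqcup_{s\in S}h_{\lambda_s}\rar&\pi^*h_{\hz}.\end{tikzcd}\]
Its value at a partition with a block $B\sqcup\{t\}$ is the product of $\Phi_B$ with the spaces $\cP(B')$ for the other blocks $B'$. By induction, the total cofibre $T$ of the induced square of chain complexes vanishes away from $\ho$. Hence $T(\ho)\simeq\Gamma(T)$. This is zero, since for $|S|\ge2$ the functor $\Gamma$ vanishes on all four corners.
\end{proof}

\begin{lemma}\label{lem:rigid}
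If all $\Phi_S$ are homology pushouts, then $H_*(\cP)\cong H_*(\cE_k)$ as operads for some $0\le k\le\infty$.
\end{lemma}

\begin{proof}
If $\cP(2)$ is empty then $\cP\simeq\cE_0$, so assume it is not. Put $H=H_*(\cP(2))$, with involution $\sigma$ and reduced part $\tilde H$. For $S\ne\varnothing$ the columns of $\Phi_S$ have sections up to homotopy. So the maps $\circ_s$ induce an isomorphism
\begin{equation}\label{eqn:kernel}\bigoplus_{s\in S}H_*(\cP(S))\otimes\tilde H\cong\ker\big(H_*(\cP(S\sqcup\{t\}))\to H_*(\cP(S))\big),\end{equation}
and their images span $H_*(\cP(S\sqcup\{t\}))$. In particular $H_*(\cP)$ is generated in arities $\le2$.

We first determine $H$. Let $p_{ij}\colon\cP(r)\to\cP(2)$ be restriction to the inputs $i,j$ in that order. Let $\gamma_{ij}\colon\cP(2)\times\cP(2)\to\cP(3)$ be the composition in which $i,j$ are the inputs of the inner operation, which is the second factor. For homogeneous $f,g\in R\coloneqq H^*(\cP(2))$, consider
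\[(p_{32}^*f-p_{12}^*f)(p_{31}^*g-p_{21}^*g)\in H^*(\cP(3)).\]
The first factor is killed by $\gamma_{13}^*$ and the second by $\gamma_{23}^*$. The images of $\gamma_{13}$ and $\gamma_{23}$ span the homology of $\cP(3)$, so the class is zero. Applying $\gamma_{12}^*$ gives
\begin{equation}\label{eqn:rigid}(f\otimes1-1\otimes f)(g\otimes1-1\otimes\sigma g)=0\quad\text{in }R\otimes R.\end{equation}
With $\bar R=R/\bF1$, it follows that $f\otimes\sigma g=-(-1)^{|f||g|}g\otimes f$ in $\bar R\otimes\bar R$. Hence $\dim\bar R\le1$.

If $\bar R=0$, then every $\cP(r)$ has the homology of a point by \eqref{eqn:kernel}, and we take $k=\infty$. If $\bar R$ lies in degree $k-1>0$, the relation shows that $\sigma$ acts on it by $(-1)^k$. If it lies in degree $0$, we take $k=1$. Then $\cP(2)$ has two components, and $\sigma$ exchanges them, since otherwise \eqref{eqn:rigid} would fail for $f=g$ the indicator function of one component. In both of the last two cases, $H\cong H_*(\cE_k(2))$ as coalgebras with involution.

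Next we show by induction that the $p_{ij}$ embed $H_*(\cP(r))$ in $H^{\otimes\binom r2}$. For $s\in S$, consider the map $\cP(S\sqcup\{t\})\to\cP(S)\times\cP(2)$ given by forgetting $t$ and by $p_{st}$. Its composite with $\circ_s$ is homotopic to the identity. For $s'\ne s$, its composite with $\circ_{s'}$ factors through the projection to $\cP(S)$. So it detects exactly the $s$th summand of \eqref{eqn:kernel}. It follows that $H_*(\cP(S\sqcup\{t\}))\to H_*(\cP(S))\otimes H^{\otimes S}$ is injective, which is the inductive step.

The restriction of a composite operation to two inputs is a restriction of one of its constituents. So the structure maps of $\cP$ cover, up to homotopy, maps between the spaces $\cP(2)^{\binom r2}$ that are built from diagonals, projections and $\sigma$. These are the structure maps of Sinha's choose-two operad \cite{Sinha}. The resulting operad $\{H^{\otimes\binom r2}\}$ depends only on the coalgebra with involution $H$, and $H_*(\cP)$ is its suboperad generated in arities $\le2$. By Proposition \ref{prop:product} and Lemma \ref{lem:fn}, the same description applies to $H_*(\cE_k)$.
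\end{proof}

For $2\le k<\infty$, this description shows that $H_*(\cE_k)$ is concentrated in degrees divisible by $k-1$, and that $H_*(\cE_k)\cong H_*(\cE_{k+2})$ once degrees are reduced modulo $2$. Both facts are part of Cohen's calculation \cite{Cohen}.

\begin{lemma}\label{lem:converse}
If $H_*(\cP)\cong H_*(\cE_k)$ with $1\le k\le\infty$, then $\kappa_x$ is a homology equivalence for all $x\ne\tau$.
\end{lemma}

\begin{proof}
The normalized bar construction gives a spectral sequence converging to $H_*(\Gamma(\pi^*h_x))$, with
\[E^1_{p,*}=\bigoplus_{\nu_0<\cdots<\nu_p=\ho}H_*(\pi^*h_x(\nu_0))\otimes\bigotimes_{i=1}^pH_*(\Map(\nu_{i-1},\nu_i)).\]
The sum is over strictly coarsening chains of partitions of $S$, so $0\le p<|S|$. All spaces here are empty or products of spaces $\cP(r)$, and $d^1$ is given by operadic composition. So the $E^2$-page depends only on the operad $H_*(\cP)$, and it suffices to prove that it vanishes for $\cP=\cE_k$.

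In that case the abutment is zero. For $k<\infty$ this is Lemma \ref{lem:geometry}. For $k=\infty$ it holds because $\pi^*h_x$ is corepresented by $\lambda_1\sqcup\cdots\sqcup\lambda_t\ne\ho$. If $k=1$ or $k=\infty$, the spectral sequence is concentrated in one row, so $E^2=0$. Otherwise, replacing $k$ by $k+2$ does not change the total dimension of $E^2$, and we may assume $k-1>|S|$. The non-zero rows are then too far apart for any $d^i$ with $i\ge2$ to be non-zero, so again $E^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classify}]
Clearly (i) implies (ii), and (ii) implies (iii) by Lemmas \ref{lem:fn} and \ref{lem:rigid}. Assume (iii) and let $\cQ$ be reduced. If $\cP(2)$ is empty, then the top row of $\Theta_S$ is empty and the bottom row is an equivalence by Lemma \ref{lem:unital}. If $\cQ(2)$ is empty, then $L_\cQ$ is empty and Lemma \ref{lem:reduce} shows that $\Theta_S$ is a pushout. So we may assume that all $\cP(r)$ and $\cQ(r)$ are non-empty.

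By Lemma \ref{lem:converse}, the maps $\kappa_x$ with $x\ne\tau$ are homology equivalences over every field, and hence over the integers. We prove that $\Theta_S$ is a pushout by induction on $|S|$, and may assume $|S|\ge2$. The space $\cP(2)$ has one or two components.

Suppose first that it has two. Then $k=1$ for every field. So the source and target of $\kappa_x$ have acyclic components, and $\kappa_x$ is a bijection on $\pi_0$. In Lemma \ref{lem:kunneth}, the space $C$ is non-empty and $Y=E(y)$ is connected by Theorem \ref{thm:sy}. For acyclic $Z$, each fibre of $Z\odot Y\to Y$ is the join of $Z$ with a fibre of $C\to Y$. The latter is non-empty, so the join is acyclic and simply connected, hence contractible. It follows that $\kappa_x\odot E(y)$ is an equivalence, and Lemmas \ref{lem:kunneth} and \ref{lem:reduce} complete the inductive step.

Suppose next that $\cP(2)$ is connected. Then $k\ge2$, so all $\cP(r)$ are connected, and all $\cO(r)$ are simply connected by Theorem \ref{thm:sy}. Lemmas \ref{lem:kunneth} and \ref{lem:reduce} show that the comparison map of $\Theta_S$ is an integral homology equivalence. It remains to see that its source is simply connected. The spaces $\cO_S(\lambda,\ho)$ are simply connected, so $L_\cP\cO_S(-,\ho)\to\Lk_\cP(S)$ is an equivalence on fundamental groupoids. The source therefore has the same fundamental groupoid as the join $\Lk_\cP(S)\ast\cQ(S)$. The map $\cP(S)\simeq L_\cP h_{\hz}\to\Lk_\cP(S)$ is surjective on $\pi_0$, so $\Lk_\cP(S)$ is connected. Since $\cQ(S)$ is non-empty, the join is simply connected.
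\end{proof}

\begin{remark}
The failure of product cells is already visible for $\cP=\cQ=\cA_2$ in arity $3$. Here $\cO(2)\simeq S^1$. By \eqref{eqn:magma}, Theorem \ref{thm:tensor} presents $\cO(3)$ as a pushout in which the two middle corners consist of six circles each, and the first corner consists of twelve circles and twenty-four points. Thus $\cO(3)$ has Euler characteristic $-24$. On the other hand, $\Lk_{\cA_2}(3)$ has six points and $\cA_2(3)$ has twelve, so the pushout formed from \eqref{eqn:theta} has Euler characteristic $-60$.

In contrast, Theorem \ref{thm:main} applies to $\cE_k\otimes\cA_2$. It shows that the free $\cE_k\otimes\cA_2$-algebra on a point is built from $\frac1r\binom{2r-2}{r-1}$ ordinary $\cE_k$-cells of dimension $k(r-1)$ for each $r\ge1$.
\end{remark}

\end{document}
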